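\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}
\def\FF{\mathbb{F}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\bG{\mathbf{G}}\def\bB{\mathbf{B}}\def\bT{\mathbf{T}}\def\bP{\mathbf{P}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\tr}{tr}

\title{Minimal displacement and density theorems\\ for spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borel's Density Theorem says that every element of a Chevalley group over an algebraically closed field fixes a chamber of the building. We study how far this fails over other fields, as measured by the least distance through which an automorphism moves a chamber. For finite buildings of Lie type we determine this distance for every automorphism, and we show that an automorphism fixing no simplex attains every Weyl displacement of full support. For split classical buildings of rank $n$ over a field $\FF$ the distance is at most $2u(\FF(t))n$, where $u$ is the $u$-invariant, and this is optimal up to an absolute constant. Over an arbitrary field, either the distance is $O(n^{3/2})$, or in every rank some automorphism maps all chambers to opposite chambers. Over non-archimedean local fields and global fields without real places we obtain the exact bounds $6$, $16$, $24$ and $33$ in types $\sG_2$, $\sF_4$, $\sE_6$ and $\sE_7$.
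\end{abstract}

\section*{Introduction}

Let $\Delta$ be a spherical building of type $(W,S)$ with Weyl distance $\delta$. The \textit{displacement spectrum} of an automorphism $\theta$ is the set $\Disp(\theta)$ of the elements $\delta(c,\theta c)\in W$, with $c$ a chamber. The long elements of this set are described by the theory of opposition diagrams and domestic automorphisms. Parkinson and Van Maldeghem classified the domestic automorphisms of several exceptional buildings in~\cite{PVM:I}, and completed the classification for large exceptional buildings of rank at least~$3$ in~\cite{PVM:V}.

Both papers apply the classification to find substitutes, over arbitrary fields, for Borel's \textit{Density Theorem}. This theorem states that over an algebraically closed field every conjugacy class meets the Borel subgroup~$B$. In~\cite{PVM:I} it is shown, for instance, that every class of a Chevalley group of type $\sE_6$ or $\sF_4$ meets $B\cup Bw_0B$, where $w_0$ is the longest element. Such statements involve the big cell $Bw_0B$, which is Zariski dense, whereas the force of Borel's theorem is that $B$ is small. This raises the question of how small the Bruhat cells can be taken over a given field. The answer depends on the short elements of the displacement spectrum, and these are the subject of this paper.

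We define the \textit{minimal displacement} of $\theta$ to be
$$
\mu(\theta)=\min\{\ell(w)\mid w\in\Disp(\theta)\}.
$$
It vanishes when $\theta$ fixes a chamber. It equals $\ell(w_0)$ when $\theta$ is \textit{anisotropic}, that is, when every chamber is mapped to an opposite chamber. For the Chevalley group $G=G_{\Phi}(\FF)$ we put $\mu_{\Phi}(\FF)=\max\{\mu(\theta)\mid\theta\in G\}$. This is the least integer $m$ such that every conjugacy class of $G$ meets a cell $BwB$ with $\ell(w)\leq m$.

We begin with finite buildings, where the fixed structure of $\theta$ controls the answer. Let $\sigma$ be the permutation of $S$ induced by~$\theta$. The \textit{$\sigma$-support} of $w$ is the smallest $\sigma$-stable set $J\subseteq S$ with $w\in W_J$. We write $|J/\sigma|$ for the number of $\sigma$-orbits on $J$, and $f_J(\theta)$ for the number of residues of type $J$ stabilised by~$\theta$.

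\begin{thm1}\label{thm:finite}
Let $p$ be a prime, let $\Delta$ be a finite building in which the number of chambers on each panel is $1$ modulo~$p$, and let $\theta$ be any automorphism of~$\Delta$. If $w\in W$ has $\sigma$-support $J$ then
$$
|\{c\mid \delta(c,\theta c)=w\}|\equiv(-1)^{\ell(w)}\sum_{K\subseteq J,\ \sigma(K)=K}(-1)^{|K/\sigma|}f_K(\theta)\pmod p.
$$
Moreover:
\begin{enumerate}
\item[$(1)$] If $\theta$ fixes no nonempty simplex, then $\Disp(\theta)$ is the set of all elements with $\sigma$-support~$S$.
\item[$(2)$] In all cases $\mu(\theta)=\min\{|J/\sigma|\mid \theta\text{ stabilises a residue of type }J\}$.
\end{enumerate}
\end{thm1}

The hypothesis holds for the buildings of all finite groups of Lie type, for all finite projective planes, and for all finite generalised polygons whose two parameters are not coprime. Theorem~\ref{thm:finite} gives a link between displacement and fixed structure that needs no classification: an automorphism which misses a single element of full support, be it $w_0$ or any other, must fix a simplex. It also determines the whole spectrum of every regular semisimple element, however small the field.

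\begin{cor1}\label{cor:regular}
Let $g$ be a regular semisimple element of a finite group of Lie type, and let $w\in W$ have support~$J$. The conjugacy class of $g$ meets $BwB$ if and only if it meets the parabolic subgroup $BW_JB$.
\end{cor1}

Over infinite fields the arithmetic of the field enters. Let $u(\FF)$ be the supremum of the dimensions of the anisotropic quadratic forms over~$\FF$. An automorphism of the split building $\Delta_{\Phi}(\FF)$ is called \textit{linear} if it is the product of an element of $G_{\Phi}(\FF)$ and an automorphism of the Dynkin diagram. The bounds below should be compared with the trivial bound $\ell(w_0)$, which is quadratic in the rank.

\begin{thm1}\label{thm:classical}
Let $\FF$ be any field, let $\Phi$ be of classical type and rank~$n$, and let $\theta$ be a linear automorphism of $\Delta_{\Phi}(\FF)$.
\begin{enumerate}
\item[$(1)$] We have $\mu(\theta)\leq 2u(\FF(t))\,n$. If $\FF$ is a $C_d$ field with $d\geq 1$, then $\mu(\theta)\leq 2^{d+1}n$.
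\item[$(2)$] We have $\mu(\theta)\leq 3\,u(\FF)^{1/2}\,n^{3/2}$.
\end{enumerate}
In the other direction:
\begin{enumerate}
\item[$(3)$] If $u(\FF)=\infty$, then for every $n$ the building $\Delta_{\sA_n}(\FF)$ has an anisotropic linear automorphism. If in addition $\mathrm{char}(\FF)\neq 2$, then $\mu_{\sC_n}(\FF)=n^2$ for every~$n$.
\item[$(4)$] If $\FF$ is the $C_d$ field $\FF_q(t_1,\ldots,t_{d-1})$ and $2^{d-1}$ divides $n$, then
$$\mu_{\sC_n}(\FF)\geq 2^{d-1}n\geq \tfrac14u(\FF(t))\,n.$$
\end{enumerate}
\end{thm1}

Thus there is a gap. If $\mathrm{char}(\FF)\neq 2$ then $\mu_{\sC_n}(\FF)$ is either $O(n^{3/2})$, or as large as it could be for every~$n$, according as $u(\FF)$ is finite or infinite. Furthermore, the best constant in a linear bound for $C_d$ fields lies between $2^{d-1}$ and $2^{d+1}$.

In the exceptional types we obtain exact values over the fields of number theory.

\begin{thm1}\label{thm:exceptional}
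Let $\FF$ be a non-archimedean local field, or a global field with no real place. Then
$$
\mu_{\sG_2}(\FF)=6,\quad \mu_{\sF_4}(\FF)=16,\quad \mu_{\sE_6}(\FF)=24,\quad \mu_{\sE_7}(\FF)=33,\quad 48\leq\mu_{\sE_8}(\FF)\leq 80.
$$
\end{thm1}

Combining the last two theorems gives a density theorem that is uniform in the type.

\begin{cor1}\label{cor:density}
Let $G$ be a Chevalley group of rank $n$ over a non-archimedean local field or a global function field. Then every conjugacy class of $G$ meets a cell $BwB$ with $\ell(w)\leq 16n$.
\end{cor1}

Several earlier results lie close to ours. The role of Coxeter cells goes back to Steinberg's cross-section~\cite{St:65}, which is the model for Theorem~\ref{thm:finite}(2) in the case of inner automorphisms. The general question of which classes meet which cells was studied by Ellers and Gordeev~\cite{EG:04}. Over algebraically closed fields see Lusztig~\cite{Lu:11} for unipotent classes, and He and La~\cite{HL:25} for regular classes. Devillers, Parkinson and Van Maldeghem~\cite{DPV:13} proved that finite thick irreducible buildings of rank at least $3$ have no anisotropic automorphisms, and Theorem~\ref{thm:finite} sharpens this. Counting displaced chambers by traces is a standard device (see \cite{Be:70,Lu:11,NPV:24}). We use it modulo~$p$, where the Hecke algebra becomes a $0$-Hecke algebra~\cite{No:79}. Flags built from the iterates of a vector appear in \cite{Lu:11} over algebraically closed fields. To find such flags over $\FF$ we use theorems of Amer, Brumer and Leep on systems of quadratic forms.

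We do not determine $\mu_{\sE_8}(\FF)$ in Theorem~\ref{thm:exceptional}, nor the exact constants in Theorem~\ref{thm:classical}(1). We also do not know whether the exponent $3/2$ is needed for any field.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation and collects lemmas on Weyl groups and quadratic forms. Section~\ref{sec:finite} treats finite buildings. The upper bounds for classical types are proved in Section~\ref{sec:classical}, and in Section~\ref{sec:large} we construct automorphisms with large minimal displacement. Section~\ref{sec:exceptional} deals with the exceptional types and with Corollary~\ref{cor:density}.

\section{Background and definitions}\label{sec:background}

Our references are \cite{AB:08} for buildings and \cite{GP:00} for Coxeter groups. Simple roots carry the Bourbaki labels.

\subsection{Chevalley groups and split buildings}

Let $\Phi$ be a reduced irreducible root system of rank $n$ with Weyl group~$W$. Let $\bG$ be the adjoint Chevalley group scheme of type $\Phi$ over~$\ZZ$, with Borel subgroup $\bB$, maximal torus $\bT$, and root elements $x_{\alpha}(a)$. The character group of $\bT$ is~$\ZZ\Phi$. We write $G=G_{\Phi}(\FF)=\bG(\FF)$ and $B=\bB(\FF)$, so that $G$ includes the diagonal automorphisms, as in~\cite{PVM:I}. The building $\Delta_{\Phi}(\FF)$ has chamber set $G/B=(\bG/\bB)(\FF)$, and $\delta(gB,hB)=w$ when $g^{-1}h\in BwB$. Hence for $\theta\in G$ we have $w\in\Disp(\theta)$ if and only if the conjugacy class of $\theta$ meets $BwB$.

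\subsection{Lengths in the Weyl group}

The first lemma is a well known consequence of the work of Geck and Pfeiffer.

\begin{lemma}\label{lem:minimal}
Let $\theta$ be a type preserving automorphism of a spherical building. If $w\in\Disp(\theta)$ has length $\mu(\theta)$, then $w$ has minimal length in its conjugacy class.
\end{lemma}

\begin{proof}
By \cite[Theorem~3.2.9]{GP:00} one can pass from $w$ to an element of minimal length in its class by a sequence of conjugations by elements of $S$, none of which increases the length. So it suffices to show that if $sws\neq w$ and $\ell(sws)\leq\ell(w)$ then $sws\in\Disp(\theta)$, for this forces $\ell(sws)=\mu(\theta)$.

The assumptions imply that $\ell(sw)<\ell(w)$ or $\ell(ws)<\ell(w)$. Let $\delta(c,\theta c)=w$. In the first case take $d$ with $\delta(c,d)=s$ and $\delta(d,\theta c)=sw$, so that $\delta(d,\theta d)\in\{sw,sws\}$. In the second case take $d$ with $\delta(\theta d,\theta c)=s$ and $\delta(c,\theta d)=ws$, so that $\delta(d,\theta d)\in\{ws,sws\}$. In each case the first possibility is shorter than $\mu(\theta)$, and so $\delta(d,\theta d)=sws$.
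\end{proof}

\begin{lemma}\label{lem:orbits}
If $y\in W$ has order $m$ and fixes no nonzero vector of the reflection representation, then $\ell(y)\geq|\Phi|/m$.
\end{lemma}

\begin{proof}
Each orbit of $\langle y\rangle$ on $\Phi$ sums to zero, and so contains roots of both signs. It therefore contains a positive root which $y$ makes negative. There are at least $|\Phi|/m$ orbits.
\end{proof}

\subsection{Systems of quadratic forms}\label{sec:forms}

Quadratic forms are allowed to be degenerate, also in the definition of $u(\FF)$. The \textit{polar form} of $R$ is $R(x+y)-R(x)-R(y)$, and a subspace is \textit{totally singular} if $R$ vanishes on it. A \textit{zero} always means a nonzero vector. If $R$ has $N$ variables and $E$ is a maximal totally singular subspace, then $R$ induces an anisotropic form on $E^{\perp}/E$. Hence
\begin{equation}\label{eq:witt}
\dim E\geq (N-u(\FF))/2.
\end{equation}

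We use the following standard facts (see \cite{Pf:95}). Over a $C_d$ field any $m$ quadratic forms in more than $2^dm$ variables have a common zero. Finite fields are $C_1$, and $\FF(t)$ is $C_{d+1}$ when $\FF$ is~$C_d$. Local and global fields of positive characteristic are~$C_2$. The fields in Theorem~\ref{thm:exceptional} have $u(\FF)=4$.

The next two lemmas are known. We include proofs in order to have them in all characteristics. The first is due to Leep~\cite{Le:84}.

\begin{lemma}\label{lem:leep}
Any $m$ quadratic forms in more than $u(\FF)m(m+1)/2$ variables have a common zero.
\end{lemma}

\begin{proof}
Put $u=u(\FF)$ and use induction on~$m$. Suppose that the first $m-1$ forms vanish on a subspace $E$ of dimension $j\leq u$. The vectors in a complement of $E$ that are orthogonal to $E$ for these forms make up a subspace of codimension at most $jm$, and so of dimension greater than $u(m-1)m/2$. By induction $E$ can be enlarged. Thus we may take $\dim E=u+1$, and then the last form has a zero in~$E$.
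\end{proof}

The second is due to Amer~\cite{Am:76}, and independently to Brumer~\cite{Br:78} when $r=1$. It was extended to characteristic $2$ by Leep~\cite{Le:AB}. The use of reflections in the proof comes from these sources.

\begin{lemma}\label{lem:amer}
Let $R_0,R_1$ be quadratic forms on an $\FF$-vector space~$V$. If $R=R_0+tR_1$ vanishes on an $r$-dimensional subspace of $V\otimes\FF(t)$, then $R_0$ and $R_1$ both vanish on an $r$-dimensional subspace of~$V$.
\end{lemma}

\begin{proof}
Let $b=b_0+tb_1$ be the polar form of~$R$. Define the degree of an $r$-dimensional subspace $E$ of $V\otimes\FF(t)$ to be the least degree of a nonzero element of $\bigwedge^rE\cap(\bigwedge^rV)[t]$. Choose a totally singular $E$ of least degree. Then choose an $\FF[t]$-basis $v_1,\ldots,v_r$ of $E\cap V[t]$ for which the sum of the degrees $d_i=\deg v_i$ is least. The leading coefficients $a_i$ of the $v_i$ are linearly independent, since otherwise one of the degrees could be lowered. As $E\cap V[t]$ is a direct summand of $V[t]$, the vector $v_1\wedge\cdots\wedge v_r$ is primitive. Hence $\deg E=\sum d_i$. If all $d_i$ vanish then we are done.

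Suppose that $d_1\geq 1$, and write $v_1=at^{d_1}+a't^{d_1-1}+\cdots$. The top coefficients of the equations $R(v_1)=0$ and $b(v_1,v_i)=0$ give
$$
R_1(a)=0,\qquad b_1(a,a_i)=0,\qquad R_0(a)+b_1(a,a')=0.
$$
So $R(a)=R_0(a)\in\FF$, the polynomial $c_i=b(a,v_i)$ has degree at most~$d_i$, and the coefficient of $t^{d_1}$ in $c_1$ is $2R_0(a)+b_1(a,a')=R_0(a)$.

If $R_0(a)\neq0$, then the reflection $x\mapsto x-b(a,x)R_0(a)^{-1}a$ preserves~$R$, lowers the degree of~$v_1$, and raises the degree of no~$v_i$. This contradicts the choice of~$E$.

So $R(a)=0$ and $\deg c_1<d_1$. If all $c_i$ vanish, then $a,v_2,\ldots,v_r$ span a totally singular subspace of dimension $r$ and smaller degree, which is impossible. Otherwise $a\notin E$, and $E'=(E\cap a^{\perp})+\langle a\rangle$ is totally singular of dimension~$r$. The line $\bigwedge^rE'$ is spanned by
$$
\sum_i(-1)^ic_i\,a\wedge v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_r.
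$$
Both $c_1$ and $a\wedge v_1$ have degree less than~$d_1$, so each term has degree less than $\deg E$. This is again a contradiction.
\end{proof}

\section{Finite buildings}\label{sec:finite}

In this section we prove Theorem~\ref{thm:finite} and Corollary~\ref{cor:regular}. Let $\Delta$, $p$, $\theta$ and $\sigma$ be as in the theorem, and put $n_w=|\{c\mid\delta(c,\theta c)=w\}|$. On the space $M$ of functions from the set of chambers to $\FF_p$ define operators
$$
(T_wf)(c)=\sum_{\delta(c,d)=w}f(d),\qquad (\Theta f)(c)=f(\theta^{-1}c).
$$
Then $\Theta T_w=T_{\sigma(w)}\Theta$, and $\tr(T_w\Theta)=n_w$ in~$\FF_p$. We have $T_xT_y=T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$. The operator $1+T_s$ sums over $s$-panels, so by the hypothesis on panels it is idempotent. Putting $E_w=(-1)^{\ell(w)}T_w$ we therefore have $E_s^2=E_s$ and
\begin{equation}\label{eq:zerohecke}
E_xE_s=\begin{cases}E_{xs}&\text{if $\ell(xs)>\ell(x)$,}\\ E_x&\text{if $\ell(xs)<\ell(x)$,}\end{cases}
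\end{equation}
and likewise for multiplication on the left.

\begin{lemma}\label{lem:trace}
The element $(-1)^{\ell(w)}n_w$ of $\FF_p$ depends only on the $\sigma$-support $J$ of~$w$.
\end{lemma}

\begin{proof}
Let $M_J=\{f\in M\mid E_sf=f\text{ for all }s\in J\}$. This subspace is stable under~$\Theta$, and $E_w\Theta$ agrees with $\Theta$ on it. For $k\geq1$ we have
$$
(E_w\Theta)^k=E_wE_{\sigma(w)}\cdots E_{\sigma^{k-1}(w)}\Theta^k.
$$
Expand the factors $E_{\sigma^i(w)}$ into the generators $E_s$ with $s\in J$. Any $\mathrm{ord}(\sigma)$ consecutive factors together involve all of these generators. By~(\ref{eq:zerohecke}), multiplying $E_x$ (with $x\in W_J$) by such a block gives $E_{x'}$ with $\ell(x')>\ell(x)$, unless $x$ is the longest element $w_J$ of $W_J$, in which case $x'=w_J$. So $(E_w\Theta)^k=E_{w_J}\Theta^k$ for large~$k$.

Since $E_sE_{w_J}=E_{w_J}$ for $s\in J$, the image of this operator lies in~$M_J$. Thus $E_w\Theta$ is nilpotent on $M/M_J$, and $(-1)^{\ell(w)}n_w=\tr(E_w\Theta)=\tr(\Theta|_{M_J})$.
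\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
All subsets of $S$ in this proof are $\sigma$-stable. They form the Boolean lattice on the set of $\sigma$-orbits. Let $\tau_J$ be the element of $\FF_p$ in Lemma~\ref{lem:trace}, and let $a_J$ be the sum of $(-1)^{\ell(w)}$ over the elements $w$ with $\sigma$-support~$J$. We have $a_{\emptyset}=1$, and for $K\neq\emptyset$ we have $\sum_{J\subseteq K}a_J=\sum_{w\in W_K}(-1)^{\ell(w)}=0$. Hence $a_J=(-1)^{|J/\sigma|}$.

The $K$-residue of a chamber $c$ is stabilised by $\theta$ if and only if $\delta(c,\theta c)\in W_K$. The number of chambers in a residue is $1$ modulo~$p$, because $T_w$ annihilates the constant functions when $w\neq1$. Therefore, in $\FF_p$,
$$
f_K(\theta)=\sum_{w\in W_K}n_w=\sum_{J\subseteq K}(-1)^{|J/\sigma|}\tau_J.
$$
M\"obius inversion gives $\tau_J=\sum_{K\subseteq J}(-1)^{|K/\sigma|}f_K(\theta)$, which is the required congruence.

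(1) Here $f_S(\theta)=1$, and $f_K(\theta)=0$ for $K\neq S$. So $n_w\equiv\pm1$ when $w$ has $\sigma$-support~$S$, and in particular $n_w\neq0$. No other element lies in $\Disp(\theta)$, as it would give a stabilised proper residue.

(2) If $w\in\Disp(\theta)$ has $\sigma$-support $J$, then $\theta$ stabilises a $J$-residue and $\ell(w)\geq|J/\sigma|$. Conversely, suppose that $\theta$ stabilises a $J$-residue. Take a minimal stabilised residue inside it, say of type~$K$. By (1) applied to this residue, $\Disp(\theta)$ contains a product of one generator from each $\sigma$-orbit in~$K$. So $\mu(\theta)\leq|K/\sigma|\leq|J/\sigma|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
One implication is clear, as $BwB\subseteq BW_JB$. For the other we may assume that $g\in BW_JB$. Then $g$ stabilises a $J$-residue, which is the building of the Levi quotient $L$ of $BW_JB$. The image $\bar g$ of $g$ in $L$ is regular semisimple.

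Apply Theorem~\ref{thm:finite} to this residue. The alternating sum on the right hand side is the value at $\bar g$ of the Steinberg character of~$L$ (see \cite[\S6.2]{Ca:85}). By \cite[Theorem~6.5.9]{Ca:85}, the value of this character at a semisimple element is, up to sign, the $p$-part of the number of rational points of the connected centraliser. For $\bar g$ the connected centraliser is a torus, so the value is~$\pm1$. Hence $w\in\Disp(g)$.
\end{proof}

\section{Upper bounds in the classical types}\label{sec:classical}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:classical}. We look for a vector $v$ such that many of its iterates $v,Av,A^2v,\ldots$ span a totally singular subspace. A flag passing through these iterates is moved very little, and we then continue in the residue of the subspace.

\subsection{Classical data}

A \textit{classical datum} of dimension $N$ consists of an $N$-dimensional $\FF$-vector space $V$, a bilinear form $\beta$ on~$V$, a map $A\in\mathsf{GL}(V)$ and a scalar $\lambda\in\FF^{\times}$, of one of the following three kinds.
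\begin{enumerate}
\item[(O)] $\beta$ is the polar form of a given quadratic form $Q$ which has Witt index $\lfloor N/2\rfloor$ and has no zero in the radical of~$\beta$, and $Q(Ax)=\lambda Q(x)$.
\item[(S)] $\beta$ is nondegenerate and alternating, and $\beta(Ax,Ay)=\lambda\beta(x,y)$.
\item[(D)] $\beta$ is nondegenerate, $A$ is defined by $\beta(y,x)=\beta(x,Ay)$, and $\lambda=1$.
\end{enumerate}
In all three cases $\beta(Ax,Ay)=\lambda\beta(x,y)$. In cases (S) and (D) we call a subspace totally singular if $\beta$ vanishes identically on it.

In cases (O) and (S) a \textit{flag} is a maximal chain of totally singular subspaces, $\theta$ is the map on flags induced by~$A$, and the \textit{rank} is $\rho=\lfloor N/2\rfloor$. In case (D) a flag is a maximal chain of subspaces, $\theta$ is the duality $U\mapsto U^{\theta}=\{y\mid\beta(U,y)=0\}$, and the rank is $\rho=\max(N-1,0)$. Note that in this case $U^{\theta\theta}=AU$.

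Two flags are adjacent if they differ in one subspace, and $\mu(\theta)$ denotes the least distance from a flag to its image. The diameter of the set of flags is $\rho^2$ in cases (O) and (S), and $N(N-1)/2$ in case~(D). Hence
\begin{equation}\label{eq:diameter}
\mu(\theta)\leq\rho N/2.
\end{equation}

For $j\in\ZZ$ let $Q_j(v)=\beta(v,A^jv)$. Define quadratic forms $R_0,R_1,\ldots$ by
$$
R_0=Q\text{ and }R_j=Q_j\ (j\geq1)\quad\text{in case (O)},\qquad R_j=Q_{j+1}\quad\text{in cases (S) and (D)}.
$$
The remaining forms $Q_j$ are given, for $j\geq0$, by
\begin{equation}\label{eq:negative}
\begin{aligned}
Q_{-j}&=\lambda^{-j}Q_j,\quad Q_0=2R_0&&\text{in case (O)},\\
Q_{-j}&=-\lambda^{-j}Q_j,\quad Q_0=0&&\text{in case (S)},\\
Q_{-j}&=Q_{j+1}&&\text{in case (D)}.
\end{aligned}
\end{equation}
In particular, if $v$ is a common zero of $R_0,\ldots,R_{m-1}$, then $\langle v,Av,\ldots,A^{m-1}v\rangle$ is totally singular.

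The next lemma is the key step. Although it concerns $m$ quadratic forms, it reduces to a statement about the first two.

\begin{lemma}\label{lem:hankel}
If $m\geq1$ and $N>m\,u(\FF(t))$, then $R_0,\ldots,R_{m-1}$ have a common zero.
\end{lemma}

\begin{proof}
Put $u=u(\FF(t))$ and $Y=A+\lambda A^{-1}$. Since $\beta(Yx,y)=\beta(x,Yy)$, we have
$$
Q_j(Yv)=Q_{j+2}(v)+2\lambda Q_j(v)+\lambda^2Q_{j-2}(v).
$$
In case (O) we also have $R_0(Yv)=R_2(v)+2\lambda R_0(v)$. By~(\ref{eq:negative}) it follows in all cases that $R_j\circ Y-R_{j+2}$ is a linear combination of $R_0,\ldots,R_{j+1}$. Induction on $l$ now gives:
\begin{equation}\label{eq:iterate}
\text{if $R_0,R_1$ vanish on $v,Yv,\ldots,Y^lv$, then $R_0,\ldots,R_{2l+1}$ vanish on $v$.}
\end{equation}

The polar forms $b_0,b_1$ of $R_0,R_1$ are as follows.
$$
\begin{array}{c|l|l}
&b_0(x,y)&b_1(x,y)\\ \hline
\text{(O)}&\beta(x,y)&\beta(x,(A+\lambda A^{-1})y)=b_0(x,Yy)\\
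\text{(S)}&\beta(x,(A-\lambda A^{-1})y)&\beta(x,(A^2-\lambda^2A^{-2})y)=b_0(x,Yy)\\
\text{(D)}&\beta(x,(A+1)y)&\beta(x,(A^2+A^{-1})y)=b_0(x,(Y-1)y)
\end{array}
$$
By (\ref{eq:witt}) over $\FF(t)$ and Lemma~\ref{lem:amer}, there is a subspace $E\subseteq V$ of dimension at least $(N-u)/2$ on which $R_0$ and $R_1$ vanish. Let $E'\supseteq E$ be its orthogonal space for~$b_0$. The table shows that $YE\subseteq E'$.

Suppose first that $E$ contains a nonzero vector $v$ of the radical of~$b_0$. This cannot happen in case~(O). In case (S) it gives $A^2v=\lambda v$, and in case (D) it gives $Av=-v$. In both cases $Q_0(v)=Q_1(v)=0$, so $Q_j(v)=0$ for all~$j$, and we are done.

Otherwise $\dim E'/E=N-2\dim E\leq u$. Let $E_i=\{v\mid v,Yv,\ldots,Y^iv\in E\}$. Then $E_{i+1}$ is the kernel of the map $E_i\to E'/E$ induced by~$Y^{i+1}$. Hence
$$
\dim E_l\geq\dim E-lu\geq (N-(2l+1)u)/2.
$$
Take $l=\lfloor(m-1)/2\rfloor$, so that $m-1\leq 2l+1\leq m$. Then $E_l\neq0$, and (\ref{eq:iterate}) completes the proof.
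\end{proof}

\subsection{Passing to a residue}

\begin{lemma}\label{lem:step}
Suppose that $R_0,\ldots,R_{m-1}$ have a common zero, where $m\geq1$. Then there is an integer $r\geq1$, and a classical datum of the same kind and of dimension $N-2r$, whose map $\theta'$ satisfies one of the following.
\begin{enumerate}
\item[$(a)$] $\mu(\theta)\leq\mu(\theta')+r-1$.
\item[$(b)$] The datum is of kind \emph{(O)} or \emph{(S)}, $r\geq m$, and $\mu(\theta)\leq\mu(\theta')+N$.
\item[$(c)$] The datum is of kind \emph{(D)}, $r\geq m$, $N>2r$, and $\mu(\theta)\leq\mu(\theta')+2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the common zero and put $U_i=\langle v,Av,\ldots,A^{i-1}v\rangle$. Let $r\geq1$ be maximal such that $U=U_r$ is totally singular of dimension~$r$. Let $Z=U^{\perp}$ in cases (O) and~(S), and $Z=U^{\theta}$ in case~(D).

We consider flags $c$ which begin with $U_1,\ldots,U_r$ and which, in case~(D), end with $U_r^{\theta},\ldots,U_1^{\theta}$. They correspond to the flags $c'$ of $Z/U$, a space of dimension $N-2r$. The flag $\theta c$ begins with $AU_1,\ldots,AU_r$, and in case (D) it again ends with $U_r^{\theta},\ldots,U_1^{\theta}$. Since $AU_{i-1}\subset AU_i\subset U_{i+1}$, we can replace $U_i$ by $AU_i$ in $c$ for $i=1,\ldots,r-1$ in turn. This takes at most $r-1$ steps.

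If $AU=U$, then the given datum induces one on $Z/U$. It remains only to move from $c'$ to $\theta'c'$, and (a) follows.

Suppose now that $AU\neq U$. Then $U+AU=U_{r+1}$ has dimension $r+1$, so it is not totally singular. As $U_m$ is totally singular, we have $r\geq m$. Put $X=AU_{r-1}=U\cap AU$, and write $U/X=\langle e\rangle$ and $AU/X=\langle f\rangle$.

\smallskip
\noindent\textit{Cases} (O) \textit{and} (S). The vectors $e,f$ are singular and not orthogonal. So $X^{\perp}/X$ is the orthogonal sum of the hyperbolic plane $\langle e,f\rangle$ and the space $P=(U+AU)^{\perp}/X$. Both $U^{\perp}/U$ and $(AU)^{\perp}/AU$ are isometric to~$P$. Hence $A$ induces a similitude of~$P$, and this is the new datum.

Let $k=\rho-r$, and let $\theta'c'$ be given by the initial segments of a sequence $(p_1,\ldots,p_k)$ of vectors of~$P$. After the first $r-1$ steps we move from $c'$ to $\theta'c'$. It then remains to pass from $(e,p_1,\ldots,p_k)$ to $(f,p_1,\ldots,p_k)$ in $X^{\perp}/X$. Move $e$ to the last place in $k$ steps, replace it by $f$ in one step, and move $f$ to the front in $k$ steps. Since $(r-1)+(2k+1)=2\rho-r\leq N$, we obtain~(b).

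\smallskip
\noindent\textit{Case} (D). Applying $\theta$ to $U\subseteq Z$ gives $AU\subseteq Z$, and so $k=N-2r\geq1$. The form $\beta$ induces a perfect pairing between $Z/U$ and $Z/AU$. Choose a hyperplane $P$ of $Z/X$ containing neither $e$ nor~$f$. It maps isomorphically onto both quotients, so the pairing gives a nondegenerate bilinear form on~$P$. This is the new datum. By construction, the part of $\theta c$ between $AU$ and $Z$ corresponds to $\theta'c'$.

As before, it remains to pass from $(e,p_1,\ldots,p_k)$ to $(f,p_1,\ldots,p_k)$, now in $Z/X$. This takes at most $2k$ steps, since changing the last vector of a basis does not change the flag. As $(r-1)+2k\leq 2N$, we obtain~(c).
\end{proof}

\begin{prop}\label{prop:induction}
Let $\kappa\geq1$ be real and let $N_0$ be an integer. Suppose that for every classical datum over $\FF$ with $\kappa<N\leq N_0$ the forms $R_0,\ldots,R_{m-1}$ have a common zero, where $m=\lceil N/\kappa\rceil$. Then $\mu(\theta)\leq\kappa\rho$ for every classical datum over $\FF$ with $N\leq N_0$.
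\end{prop}

\begin{proof}
We use induction on~$N$. If $N\leq\kappa$ then (\ref{eq:diameter}) applies. Otherwise use Lemma~\ref{lem:step}, and let $\rho'$ be the rank of the new datum. It suffices to show that $\mu(\theta)-\mu(\theta')\leq\kappa(\rho-\rho')$. In case (a) this holds because $\rho-\rho'\geq r$. In case (b) we have $N\leq\kappa r=\kappa(\rho-\rho')$, and in case (c) we have $2N\leq2\kappa r=\kappa(\rho-\rho')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(1) and (2)]
We have $u(\FF)\geq1$ and $u(\FF(t))\geq2$, so each of the three bounds is at least~$3n$. This settles type $\sD_4$, where $\ell(w_0)=12$.

Next let $\theta$ be a collineation in type $\sA_n$, induced by $A\in\mathsf{GL}_{n+1}(\FF)$. Choose a basis $v_1,v_2,\ldots$ by taking $v_{i+1}=Av_i$ whenever this vector is independent of $v_1,\ldots,v_i$. The resulting flag satisfies $AU_i\subseteq U_{i+1}$. Replacing $U_i$ by $AU_i$ for $i=1,\ldots,n$ in turn shows that $\mu(\theta)\leq n$.

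Every other linear automorphism arises from a classical datum of rank $n$ and dimension $N_0\leq 2n+1\leq 3n$. The flags are the chambers of the building, except in type~$\sD_n$. There each flag determines a chamber of the oriflamme complex, and this map commutes with $\theta$ and does not increase distances. So it suffices to check the hypothesis of Proposition~\ref{prop:induction} for three values of~$\kappa$. Note that if $N>\kappa$, then $m=\lceil N/\kappa\rceil$ satisfies $2\leq m<2N/\kappa$.

If $\kappa=2u(\FF(t))$, then $m\,u(\FF(t))<N$, and Lemma~\ref{lem:hankel} applies.

If $\FF$ is a $C_d$ field and $\kappa=2^{d+1}$, then $2^dm<N$, which suffices by Subsection~\ref{sec:forms}.

Finally let $\kappa=(3u(\FF)N_0)^{1/2}$, so that $\kappa\leq3(u(\FF)n)^{1/2}$. Then
$$
u(\FF)\frac{m(m+1)}{2}\leq u(\FF)\frac{3m^2}{4}<\frac{3u(\FF)N^2}{\kappa^2}=\frac{N^2}{N_0}\leq N,
$$
and Lemma~\ref{lem:leep} applies.
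\end{proof}

\section{Automorphisms with large minimal displacement}\label{sec:large}

In this section we complete the proof of Theorem~\ref{thm:classical}. The construction in Subsection~\ref{sec:valued} applies to all types, and it also gives the lower bounds in Theorem~\ref{thm:exceptional}.

\subsection{Fields of infinite $u$-invariant}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(3)]
Let $R$ be an anisotropic quadratic form in $n+1$ variables, and choose a bilinear form $\beta$ with $\beta(v,v)=R(v)$. Then $\beta$ is nondegenerate, and its duality satisfies $U\cap U^{\theta}=0$ for every subspace~$U$. So $\theta$ is anisotropic.

Now let $\mathrm{char}(\FF)\neq2$. Let $\beta$ be a nondegenerate alternating form on $V=\FF^{2n}$, and let $R$ be an anisotropic quadratic form on~$V$. Define $X\in\mathrm{End}(V)$ by requiring $\beta(x,Xy)$ to be the symmetric form with $\beta(x,Xx)=R(x)$. Then $\beta(Xx,y)=-\beta(x,Xy)$, and $X$ has no eigenvector in~$V$. Hence $A=(1+X)(1-X)^{-1}$ is defined and preserves~$\beta$.

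For $v=(1-X)x\neq0$ we have $\beta(v,Av)=2R(x)\neq0$. So $\beta$ pairs $U$ and $AU$ perfectly for every totally singular subspace~$U$. Thus $A$ is anisotropic, and $\mu(A)=\ell(w_0)=n^2$.
\end{proof}

\subsection{Valued fields}\label{sec:valued}

We lift an element that fixes no simplex from a subsystem subgroup over a finite residue field. The lift is twisted by the valuation so that every chamber reduces to a chamber attached to the subsystem. This is modelled on Springer's construction of anisotropic quadratic forms over valued fields.

\begin{prop}\label{prop:valued}
Let $\FF$ have a valuation $\nu$ with value group $\ZZ^e$ and finite residue field~$k$. Let $\Lambda\subseteq\ZZ\Phi$ be a subgroup such that $\ZZ\Phi/\Lambda$ is finite and can be generated by $e$ elements. Suppose that the root system $\Psi=\Phi\cap\Lambda$ has rank $n$ and that its components are of type $\sA$ or~$\sC$.

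Then there is $\theta\in G_{\Phi}(\FF)$ such that every element of $\Disp(\theta)$ lies above a $W$-conjugate of a Coxeter element of $W_{\Psi}$ in the Bruhat order. In particular, if these Coxeter elements have order~$m$, then $\mu(\theta)$ is at least the smallest integer $l\geq|\Phi|/m$ with $l\equiv n\pmod 2$.
\end{prop}

\begin{proof}
Extend $\nu$ to an algebraic closure $\overline{\FF}$. Let $\cO\subseteq\overline{\cO}$ be the valuation rings, and let $\overline{k}$ be the residue field of~$\overline{\cO}$. Choose a basis $\gamma_1,\ldots,\gamma_n$ of $\ZZ\Phi$ and positive integers $m_i$ such that the $m_i\gamma_i$ form a basis of $\Lambda$ and $m_i=1$ for $i>e$. Choose $\pi_1,\ldots,\pi_e\in\FF$ whose values form a basis of~$\ZZ^e$. Finally choose $h\in\bT(\overline{\FF})$ with $\gamma_i(h)^{m_i}=\pi_i$ for $i\leq e$ and $\gamma_i(h)=1$ for $i>e$. Then
\begin{equation}\label{eq:values}
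\alpha(h)\in\FF^{\times}\quad\text{for }\alpha\in\Psi,\qquad\qquad \nu(\alpha(h))\notin\ZZ^e\quad\text{for }\alpha\in\Phi\setminus\Psi.
\end{equation}

The group $G_{\Psi}=\langle x_{\alpha}(a)\mid\alpha\in\Psi,\,a\in k\rangle$ is a central quotient of a product of groups $\mathsf{SL}_j(k)$ and $\mathsf{Sp}_{2j}(k)$. Each factor has an element that is irreducible on the natural module, namely a Singer element of order $(q^j-1)/(q-1)$ or $q^j+1$ respectively, where $q=|k|$. The product $\bar g$ of these elements lies in no proper parabolic subgroup of~$G_{\Psi}$. Lift $\bar g$ to a product $g$ of elements $x_{\alpha}(a)$ with $\alpha\in\Psi$ and $a\in\cO$, and put $\theta=h^{-1}gh$. By~(\ref{eq:values}) we have $\theta\in G_{\Phi}(\FF)$.

Let $c$ be a chamber of $\Delta_{\Phi}(\FF)$ and let $w=\delta(c,\theta c)$. Put $d=hc\in\Delta_{\Phi}(\overline{\FF})$, so that $w=\delta(d,gd)$. As $\bG/\bB$ is projective over~$\ZZ$, we have $(\bG/\bB)(\overline{\FF})=(\bG/\bB)(\overline{\cO})$. This gives a $\bG(\overline{\cO})$-equivariant reduction map $d\mapsto\bar d$ to $\Delta_{\Phi}(\overline{k})$.

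\medskip
\noindent\textit{Claim 1: We have $\delta(\bar d,\bar g\bar d)\leq w$.} Reduction commutes with the projections from $\bG/\bB$ to the schemes $\bG/\bP$, with $\bP$ a standard parabolic subgroup. So it maps $s$-adjacent chambers to chambers that are $s$-adjacent or equal. Reducing a minimal gallery from $d$ to $gd$ shows that $\delta(\bar d,\bar g\bar d)$ is the product of a subword of a reduced word for~$w$.

\medskip
\noindent\textit{Claim 2: We have $\bar d=yx\bB$ for some $y\in G_{\Psi}$ and $x\in W$.} The scheme $\bG/\bB$ is covered by the $W$-translates of the big cell. The translate by $x$ is an affine space over~$\ZZ$, with coordinates
$$
(a_{\alpha})\mapsto\Bigl(\prod_{\alpha\in-x\Phi^+}x_{\alpha}(a_{\alpha})\Bigr)x\bB.
$$
Since $\overline{\cO}$ is a local ring, $d$ lies in one of these translates with all $a_{\alpha}\in\overline{\cO}$. The chamber $c=h^{-1}d$ lies in the same translate, with coordinates $\alpha(h)^{-1}a_{\alpha}$. These belong to~$\FF$, because $c$ is defined over~$\FF$.

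Now apply~(\ref{eq:values}). If $\alpha\in\Psi$ then $a_{\alpha}\in\FF\cap\overline{\cO}=\cO$. If $\alpha\notin\Psi$ then $\nu(a_{\alpha})\neq0$, and so $a_{\alpha}$ reduces to zero. This proves the claim.

\medskip
\noindent\textit{Claim 3: The element $\delta(\bar d,\bar g\bar d)$ lies above a conjugate of a Coxeter element of~$W_{\Psi}$.} Give $\Psi$ the positive system $\Psi^+=\Psi\cap x\Phi^+$, and let $B_{\Psi}$ be the corresponding Borel subgroup of~$G_{\Psi}$. This subgroup fixes the chamber~$x\bB$. Define $z\in W_{\Psi}$ by $y^{-1}\bar gy\in B_{\Psi}zB_{\Psi}$. Then $\delta(\bar d,\bar g\bar d)=x^{-1}zx$.

Since $\bar g$ lies in no proper parabolic subgroup of~$G_{\Psi}$, the element $z$ has full support in~$W_{\Psi}$. So it lies above a Coxeter element $z_0$ in the Bruhat order of~$W_{\Psi}$. That order is generated by the relations $z'<z's_{\alpha}$ with $\alpha,z'\alpha\in\Psi^+$. As $x^{-1}\Psi^+\subseteq\Phi^+$, conjugation by $x$ turns each of these into a relation in the Bruhat order of~$W$. Hence $x^{-1}z_0x\leq x^{-1}zx$, as claimed.

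\medskip
By Claims 1 and 3 we have $x^{-1}z_0x\leq w$. Since $\Psi$ has rank~$n$, the element $x^{-1}z_0x$ is a product of $n$ reflections and fixes no nonzero vector. So its length is congruent to $n$ modulo~$2$, and is at least $|\Phi|/m$ by Lemma~\ref{lem:orbits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(4)]
Put $e=d-1$ and $n=2^ej$. The field $\FF$ has a valuation with residue field $\FF_q$ and value group $\ZZ^e$, ordered lexicographically. Write the roots of $\sC_n$ as $\pm\epsilon_a\pm\epsilon_b$ and $\pm2\epsilon_a$. Map the vectors $\epsilon_a$ to $(\ZZ/2\ZZ)^e$ so that each value is taken $j$ times, and let $\Lambda$ be the kernel of the induced homomorphism on~$\ZZ\Phi$.

Then $\Psi$ consists of $2^e$ copies of $\sC_j$, and its Coxeter elements have order~$2j$. Proposition~\ref{prop:valued} gives $\mu_{\sC_n}(\FF)\geq2n^2/2j=2^{d-1}n$. The second inequality holds because $\FF(t)$ is a $C_{d+1}$ field.
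\end{proof}

\section{The exceptional types}\label{sec:exceptional}

\subsection{Minimal displacement over local and global fields}

\begin{lemma}\label{lem:notanisotropic}
Let $\Phi$ be of type $\sF_4$, $\sE_7$ or $\sE_8$. If $u(\FF)\leq5$, then no element $\theta$ of $G=G_{\Phi}(\FF)$ is anisotropic.
\end{lemma}

\begin{proof}
Let $V$ be the irreducible $\bG$-module over $\FF$ whose highest weight is the highest short root (the highest root in types $\sE_7$ and $\sE_8$). Let $v$ be a highest weight vector. Since $w_0=-1$, the module $V$ carries a nondegenerate invariant bilinear form~$\beta$, and this form pairs the highest and lowest weight spaces nontrivially. As $B$ stabilises $\langle v\rangle$, it follows that $\beta(v,gv)\neq0$ for all $g\in Bw_0B$.

Consider the subdiagram on the nodes $\{2,3,4\}$ of $\sF_4$, or on all nodes other than $2$ of $\sE_7$ or~$\sE_8$. It has type $\sC_3$, $\sA_6$ or~$\sA_7$. Under the corresponding subgroup, $v$ generates the natural module $V_0$ of $\mathsf{Sp}_6$, $\mathsf{SL}_7$ or $\mathsf{SL}_8$ (or its dual). Hence $\dim V_0\geq6$, and every nonzero vector of $V_0$ has the form $gv$ with $g\in G$.

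The quadratic form $x\mapsto\beta(x,\theta x)$ therefore has a zero $gv$ in~$V_0$. Then $\beta(v,g^{-1}\theta gv)=0$, and so the chamber $gB$ is not mapped to an opposite chamber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
\textit{Upper bounds.} In type $\sG_2$ we have $\ell(w_0)=6$. For a conjugacy class $C$ of $W$ let $d_C$ be the least length of an element of~$C$. The class is \textit{cuspidal} if it meets no proper parabolic subgroup. The numbers $d_C$ for cuspidal classes are tabulated in \cite[Appendix~B]{GP:00}, and are as follows.
$$
\begin{array}{c|l}
\sF_4&4,\,6,\,8,\,10,\,10,\,12,\,14,\,16,\,24\\
\sE_6&6,\,8,\,12,\,14,\,24\\
\sE_7&7,\,9,\,11,\,13,\,15,\,17,\,21,\,23,\,25,\,31,\,33,\,63\\
\sE_8&\text{thirty values, of which the two largest are $80$ and $120$}
\end{array}
$$
In types $\sF_4$, $\sE_7$ and $\sE_8$ the largest value belongs to the class~$\{w_0\}$. If $C$ is not cuspidal, then $d_C$ is at most $9$, $20$, $30$ or $63$ in the four types respectively. This follows from the lengths of the longest elements of the maximal parabolic subgroups, except for the subgroup $\sE_6$ of~$\sE_7$, where we use the bound $24$ just obtained for all classes of~$\sE_6$.

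Now let $\theta\in G_{\Phi}(\FF)$. By Lemma~\ref{lem:minimal} we have $\mu(\theta)=d_C$ for some class~$C$. Since $u(\FF)=4$, Lemma~\ref{lem:notanisotropic} shows that $C\neq\{w_0\}$ in types $\sF_4$, $\sE_7$ and~$\sE_8$. This gives the upper bounds $16$, $24$, $33$ and~$80$.

\smallskip
\textit{Lower bounds.} The field $\FF$ has a discrete valuation with finite residue field, so Proposition~\ref{prop:valued} applies with $e=1$. Choose the simple root $\alpha_i$ as in the table below, and let $m$ be its coefficient in the highest root. Let $\Lambda$ consist of the elements of $\ZZ\Phi$ whose $\alpha_i$-coefficient is divisible by~$m$. The diagram of $\Psi$ is then obtained by deleting node $i$ from the extended Dynkin diagram.
$$
\begin{array}{c|c|c|c|c}
\Phi&i&m&\Psi&|\Phi|/m\\ \hline
\sG_2&2&2&\sA_1\times\sA_1&6\\
\sF_4&2&3&\sA_2\times\sA_2&16\\
\sE_6&4&3&\sA_2\times\sA_2\times\sA_2&24\\
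\sE_7&4&4&\sA_3\times\sA_3\times\sA_1&63/2\\
\sE_8&5&5&\sA_4\times\sA_4&48
\end{array}
$$
In each row the Coxeter elements of $W_{\Psi}$ have order~$m$. The proposition gives the lower bounds $6$, $16$, $24$, $33$ and $48$, where $33$ is the least odd integer above~$63/2$.
\end{proof}

\subsection{Group theoretic consequences}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We must show that $\mu_{\Phi}(\FF)\leq16n$. For the exceptional types this follows from Theorem~\ref{thm:exceptional}. For the classical types we use Theorem~\ref{thm:classical}(1). If $\FF$ has positive characteristic then it is a $C_2$ field, and the bound is~$8n$. If $\FF$ is a finite extension of $\QQ_p$ then $u(\FF(t))=8$, by Parimala and Suresh~\cite{PS:10} for odd $p$ and by Leep~\cite{Le:13} for all~$p$, and the bound is~$16n$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:exceptional} shows that $\mu_{\sE_6}(\FF)\leq24$ over every field. In the other exceptional types the big cell cannot be omitted from a density theorem valid over all fields, even in a fixed positive characteristic. For $\sG_2$ this is part of Theorem~\ref{thm:exceptional}. For the remaining types consider the chains
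$$
\sF_4\supset\sB_4\supset\sD_4\supset\sA_1^4,\qquad
\sE_7\supset\sD_6\times\sA_1\supset\sD_4\times\sA_1^3\supset\sA_1^7,\qquad
\sE_8\supset\sD_8\supset\sD_4^2\supset\sA_1^8.
$$
Each subsystem is cut out of its predecessor by a homomorphism from the root lattice of the predecessor to $\QQ/\ZZ$. These three homomorphisms extend to~$\ZZ\Phi$. Taking their common kernel as $\Lambda$ in Proposition~\ref{prop:valued}, with $e=3$ and $m=2$, gives anisotropic elements of $G_{\Phi}(\FF_q(t_1,t_2,t_3))$.
\end{remark}

\end{document}
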